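# Efficient inference for growing trees from a single snapshot

Claude

*Autonomous unpublished manuscript*

**Abstract.** A growing network is often seen only once, without the order in which its vertices arrived. Its likelihood is then a sum over all compatible histories. We develop the asymptotic theory of this likelihood for nonlinear preferential attachment trees, with or without a superstar. The snapshot is locally asymptotically normal, and its exact maximum likelihood estimator is consistent, asymptotically normal and efficient. We determine exactly when the missing history costs information, and we show that an unknown root costs none. Local asymptotic normality follows from a general theorem on recursive observations of a branching process, whose proof rests on a renewal equation for the missing information.

## 1. Network snapshots and an intractable likelihood

Bhamidi, Steele and Zaman [2] introduced the Superstar model for retweet graphs and fitted it to thirteen such graphs using only their final states. Referring to the likelihood methods of Wiuf et al. [21], they asked for proofs that such procedures are consistent, and for a way to compare estimators in evolving networks [2, Section 3.2]. We answer both questions for trees, in a class that contains the Superstar model, its linear and uniform variants, and sublinear preferential attachment.

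### 1.1. Superstar models with a general attachment rule

Start with a superstar $v_0$ joined to $v_1$. The vertices $v_1,v_2,\dots$ may carry i.i.d. *marks* $w_v$, such as fitnesses, drawn from a fixed law on a standard Borel space. Write $D_v$ for the current degree of $v$. The vertex $v_{n+1}$ chooses a parent $v\in\{v_1,\dots,v_n\}$ with probability
$$f_\theta(D_v,w_v)/S_n(\theta),\qquad S_n(\theta)=\sum_{i=1}^n f_\theta(D_{v_i},w_{v_i}).$$
With probability $q_\theta=1-p_\theta$ the step is *blue*, and $v_{n+1}$ is joined to its parent. Otherwise it is *red*, and $v_{n+1}$ is joined to $v_0$. The case $p_\theta\equiv0$ is the usual rooted preferential attachment tree.

Let $G_n$ be the tree on $v_0,\dots,v_n$. The *history* is $(G_1,\dots,G_n)$ together with the marks. The *snapshot* is the isomorphism class of $G_n$ rooted at $v_0$. Without marks, a snapshot $y$ with $R$ red steps has probability
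$$P_\theta(y)=p_\theta^{R}q_\theta^{n-1-R}\prod_{v\ne v_0}\prod_{k<D_v}f_\theta(k)\sum_{\text{histories of }y}\ \prod_{i\text{ blue}}\frac1{S_i(\theta)}.\tag{1.1}$$
The difficulty is the last sum, which couples all the vertices.

### 1.2. Recursive observations

The *genealogy* $\mathbf T_n$ is the marked tree rooted at $v_1$ in which each vertex is joined to its parent by an edge of the color of its step, with children ordered by age. The *cut edges* are the red edges if $p_\theta>0$, and all edges if $p_\theta\equiv0$. Deleting them splits a genealogy into *blocks*. The *top* of a genealogy is the block of its root, together with the cut edges leaving that block.

**Definition 1.1.** A measurable map $\mathsf y$ from finite genealogies to a standard Borel space is a *recursive observation* if

1. $\mathsf y(\mathbf T)$ determines the size of $\mathbf T$;
2. $\mathsf y(\mathbf T)$ is a measurable function of the top of $\mathbf T$ and of the values of $\mathsf y$ on the subtrees hanging from the top.

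Put $Y_n=\mathsf y(\mathbf T_n)$. The observation is *autonomous* if, given $Y_n$, the variable $Y_{n+1}$ is independent of $(\mathbf T_1,\dots,\mathbf T_n)$.

Without marks, the snapshot and the list of degree counts are both recursive and autonomous. They remain recursive when there are hidden fitnesses. Marks can also encode sampling or noise. For example, the size together with the degrees of a Bernoulli sample of nonsuperstar vertices is recursive.

### 1.3. Organization of the paper

Section 2 states the results and Section 3 relates them to earlier work. Section 4 proves a conditional central limit theorem for the part of the score that an observation misses. Section 5 deduces the main theorems.

## 2. Mathematical results for the snapshot likelihood

The true parameter is $\theta_0$. Quantities written without $\theta$, including $\mathbb P$, $\mathbb E$ and $o_P$, refer to $\theta_0$. Constants $C$ may change from line to line.

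**Condition (A).** The set $\Theta\subset\mathbb R^d$ is a compact box with $\theta_0$ in its interior. The function $p_\theta$ is $C^3$, and either vanishes identically or takes values in $(0,1)$. We have $1\le f_\theta(k,w)\le Ck$. The function $\log f_\theta(k,w)$ is $C^3$ in $\theta$, and for every $\varepsilon>0$ its first three derivatives are $O(k^\varepsilon)$ uniformly in $\theta,w$. Finally,
$$\hat\mu(z):=\frac1q\sum_{k\ge1}\mathbb E\prod_{i=1}^k\frac{qf(i,w)}{z+qf(i,w)}$$
satisfies $1<\hat\mu(\beta)<\infty$ for some $\beta>0$.

The last requirement is the usual Malthusian condition [19]. Define $\lambda>\beta$ by $\hat\mu(\lambda)=1$. The terms of $\hat\mu(\lambda)$ define a probability law $\nu$ on pairs $(k,w)$. With $g=\nabla_\theta\log f$, the information per vertex in the history is
$$I_{\rm hist}=\frac{\nabla p\,\nabla p^{\mathsf T}}{pq}+q\operatorname{Cov}_\nu(g),$$
where the first term is absent if $p_\theta\equiv0$.

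**Theorem 2.1 (Local asymptotic normality).** *Assume (A), and let $\mathsf y$ be recursive. There are a matrix $0\le I_{\mathsf y}\le I_{\rm hist}$, functions $Z_n$ of $Y_n$, and a set $\mathcal N\subset\mathbb N$ of density one with the following property. Along $\mathcal N$, $Z_n\Rightarrow N(0,I_{\mathsf y})$, and whenever $h_n\to h$,*
$$\log\frac{dP_{\theta_0+h_n/\sqrt n}}{dP_{\theta_0}}(Y_n)=h\cdot Z_n-\tfrac12h^{\mathsf T}I_{\mathsf y}h+o_P(1).\tag{2.1}$$
*If $\mathsf y$ is autonomous, one can take $\mathcal N=\mathbb N$.*

Thus each recursive form of data has its own information matrix. Estimators are compared with it through the Hájek–Le Cam convolution and minimax theorems [13, Chapter II]. For the global maximum of (1.1) we need a condition on the whole family.

**Condition (B).** There are no marks, $f_\theta$ is nondecreasing and $f_\theta(1)=1$. For some $b_\theta\ge0$, uniformly in $\theta$,
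$$1+b_\theta(k-1)\le f_\theta(k)\le b_\theta k+o(k).$$
The map $\theta\mapsto(p_\theta,f_\theta(2),f_\theta(3),\dots)$ is injective, and so is its derivative at $\theta_0$.

Examples are the sublinear family $((k+a)/(1+a))^\alpha$ with $0<\alpha<1$ and the affine family $(k+a)/(1+a)$, where $a>-1$. Either may be combined with an unknown $p$. Under (B) the Malthusian condition is automatic, because comparison with affine rules gives $(z-qb)^{-1}\le\hat\mu(z)<\infty$ for $z>qb$.

**Theorem 2.2 (Efficiency of the snapshot MLE).** *Assume (A) and (B), and let $Y_n$ be the snapshot. Then $I_{\rm snap}$ is positive definite. Every measurable maximizer $\hat\theta_n$ of (1.1) over $\Theta$ satisfies*
$$\sqrt n(\hat\theta_n-\theta_0)=I_{\rm snap}^{-1}Z_n+o_P(1)\Rightarrow N(0,I_{\rm snap}^{-1}),\qquad 2\log\frac{P_{\hat\theta_n}(Y_n)}{P_{\theta_0}(Y_n)}\Rightarrow\chi^2_d .$$
*For any continuous positive prior density, the total variation distance between the posterior and $N(\hat\theta_n,(nI_{\rm snap})^{-1})$ tends to zero in probability.*

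So no regular estimator based on the snapshot improves on $\hat\theta_n$. The $\chi^2$ limit gives confidence regions without knowledge of $I_{\rm snap}$.

**Theorem 2.3 (The price of the missing history).** *Assume (A), with no marks and $f_\theta(1)=1$. Fix $h\in\mathbb R^d$ and put $\dot f=h\cdot\nabla f$. Then $h^{\mathsf T}I_{\rm snap}h=h^{\mathsf T}I_{\rm hist}h$ if and only if*

- *$\dot f\equiv0$, in the case $p>0$;*
- *$\dot f(k)$ is a constant multiple of $f(k)+k-2$, in the case $p=0$.*

The snapshot therefore always loses information about the exponent of $k^\alpha$, $0<\alpha<1$. It loses information about the affine parameter $a$ exactly when there is a superstar.

**Theorem 2.4 (An unknown root costs nothing).** *Assume (A) and (B) with $p_\theta\equiv0$. Grow the tree from one edge $v_1v_2$, with no vertex $v_0$, and observe only the unrooted, unlabeled tree. Then (2.1), along all integers, and the conclusions of Theorem 2.2 hold for this observation, with the same matrix $I_{\rm snap}$.*

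## 3. Related results and questions

### 3.1. Estimation in preferential attachment

The closest work is by Gao and van der Vaart [11]. For parametric preferential attachment trees they prove consistency and asymptotic normality of the MLE based on the history. For a snapshot they replace the likelihood by a function of the degree counts, and obtain normality of the resulting estimator under further conditions. Affine models are treated in [10, 20], and a consistent nonparametric estimator is given in [12]. The recent likelihood methods of [16] also use the history.

Sums such as (1.1) have been approached computationally [4, 7, 21]. For affine trees without a superstar all histories of a snapshot are equally likely, which is the basis of [8]. We know of no earlier limit theory or sharp efficiency bound for the exact snapshot likelihood of a nonlinear rule.

### 3.2. Information loss

That observed information equals complete information minus a conditional variance is the missing information principle; see Louis [17]. Le Cam and Yang [15] studied when local asymptotic normality survives a loss of data, and Bickel and Ritov [3] proved it for hidden Markov models using mixing. Our proof needs no mixing estimate for the posterior law of the history. We show that the missing information is superadditive over subtrees. It is therefore almost additive, and this forces the missing part of the score to be almost a sum of independent terms.

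### 3.3. Branching processes

The two-color embedding is that of [2], and we use Nerman's limit theorem and his coming generation [18]. Counts in branching processes can fluctuate by more than $\sqrt n$ when $\hat\mu(z)=1$ has further roots with real part above $\lambda/2$ [14]. We make no assumption about these roots, since the statistics of Section 5.3 fluctuate by $O(\sqrt n)$ in all cases. The passage to the MLE follows the method of Ibragimov and Has'minskii [13]. Section 5.5 uses the idea, from root finding [1, 5], that subtree sizes nearly locate the root.

### 3.4. Questions

Our argument needs a branching structure. It does not cover several independently attached edges per vertex, or the duplication models of [21]. With hidden fitnesses we obtain (2.1) only along a set of density one. We also leave open whether the efficiency bound is attainable in polynomial time, and when degree counts alone attain it.

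## 4. Analysis of the missing information in a branching process

Throughout this section (A) holds and $\mathsf y$ is recursive.

### 4.1. The embedding and its elementary properties

Let each vertex $v$ give birth at rate $f(D_v,w_v)$, where $D_v$ is one plus its number of blue children. Each birth is red with probability $p$. We start with $r\in\{1,2\}$ independent ancestors. The case $r=2$ is needed only for Theorem 2.4, and there the observation is the ordered pair of values of $\mathsf y$.

Write $\sigma_v$ for birth times, $N(t)$ for the population size, $S(t)$ for the total birth rate and $Y(t)$ for the observation at time $t$. At the times $\tau_n=\inf\{t:N(t)=n\}$ we recover the discrete model. Note that $N(t)\le S(t)\le CN(t)$.

Let $\xi(t)$ count the children of a vertex by age $t$. Its intensity measure $\mu$ has Laplace transform $\hat\mu$. The *life* of a vertex consists of its mark and the ages and colors of its births.

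**Lemma 4.1 (Growth).** *There are $\varepsilon_0,c>0$ and a random variable $W>0$ of mean $r$ with the following property. If $\phi$ is a càdlàg process determined by a life and $|\phi(t)|\le C(1+\xi(t))^{1+\varepsilon_0}$, then*
$$e^{-\lambda t}\sum_{\sigma_v\le t}\phi_v(t-\sigma_v)\to cW\int_0^\infty\lambda e^{-\lambda s}\,\mathbb E\phi(s)\,ds\qquad\text{a.s. and in }L^1.$$

*Proof.* By [18, Proposition 1.1, Corollary 3.3 and Theorem 5.4], this holds for a nonlattice process that cannot die out, provided that:

- $\hat\mu$ is finite somewhere below $\lambda$;
- $\mathbb E\sup_te^{-\beta't}|\phi(t)|<\infty$ for some $\beta'<\lambda$;
- $X=\int_0^\infty\lambda e^{-\lambda t}\xi(t)\,dt$ has $\mathbb EX\log^+X<\infty$.

The first is part of (A). Next, $\mathbb E\xi(t)\le\hat\mu(\beta)e^{\beta t}$, and comparison with a Yule process gives $\mathbb E(1+\xi(t))^2\le2e^{Ct}$. By Hölder's inequality, $\mathbb E(1+\xi(t))^{1+\varepsilon_0}\le Ce^{\beta''t}$ with $\beta''<\lambda$ if $\varepsilon_0$ is small. The second requirement follows because $\xi$ is increasing, and the third follows from Jensen's inequality. ∎

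In particular, almost surely, $\tau_n-\lambda^{-1}\log n$ converges and $S_n/n\to\lambda$. Also, for $\psi(k,w)=O(k^{\varepsilon_0})$,
$$S_n^{-1}\sum_v(f\psi)(D_v,w_v)\to\mathbb E_\nu\psi\quad\text{a.s.}\tag{4.1}$$

Let $\Delta_n$ be the score of the history, that is, the gradient of its log likelihood. We need a version that is a sum over lives. Put $\bar g=g-\mathbb E_\nu g$. Give a red birth the value $\chi=\nabla p/p$. Give a blue birth the value $\chi=\bar g(D_v,w_v)-\nabla p/q$, where $D_v$ is the degree of the parent just before the birth. Define the martingale
$$\Delta(t)=\sum_{\text{births by time }t}\chi\;-\;q\int_0^t\sum_{\sigma_v\le s}(f\bar g)(D_v(s),w_v)\,ds.\tag{4.2}$$

**Lemma 4.2 (The history).** *Let $h_n\to h$, and let $\Lambda^*_{n'}$ be the likelihood ratio of the history up to size $n'$, for $\theta_0+h_n/\sqrt n$ against $\theta_0$.*

*(a) We have $\Delta_n/\sqrt n\Rightarrow N(0,I_{\rm hist})$. If $n'/n\to1$, then the $\Lambda^*_{n'}$ are uniformly integrable and*
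$$\log\Lambda^*_{n'}=h\cdot\Delta_n/\sqrt n-\tfrac12h^{\mathsf T}I_{\rm hist}h+o_P(1).$$

*(b) We have $\Delta(\tau_{n+1}-)=\Delta_n+o_P(\sqrt n)$.*

*(c) The family $(e^{-\lambda t}|\Delta(t)|^2)_{t\ge0}$ is uniformly integrable.*

*Proof.* Put $\gamma_i=S_i^{-1}\sum_v(f\bar g)(D_v,w_v)$ at size $i$. The increments of $\Delta_n$ are $\chi_i-\mathbf 1\{i\text{ blue}\}\gamma_i$. They are $O(n^\varepsilon)$, and by (4.1) their conditional covariances converge a.s. to $I_{\rm hist}$. The martingale central limit theorem applies, and $\Delta_{n'}-\Delta_n=o_P(\sqrt n)$.

The Hessian of the log likelihood is minus the sum of these covariances, plus a martingale with increments $O(n^\varepsilon)$. The third derivatives are $O(n^{1+\varepsilon})$ on $\Theta$. Taylor's formula gives the expansion. The ratios have mean one, as does their lognormal limit, so they are uniformly integrable. This proves (a).

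The variables $E_i=S_i(\tau_{i+1}-\tau_i)$ are independent standard exponentials, independent of the discrete process. The difference in (b) is
$$\sum_{i<n}(\mathbf 1\{i\text{ blue}\}-qE_i)\gamma_i-qE_n\gamma_n.$$
Since $\gamma_i\to0$ a.s., the sum is a martingale with predictable variation $o(n)$. This proves (b).

By Lemma 4.1, the normalized quadratic variations $e^{-\lambda t}\sum|\chi|^2$ converge in $L^1$. They are dominated on bounded intervals, and hence uniformly integrable. By the de la Vallée-Poussin criterion they have bounded $\Phi$-moments for some superlinear convex $\Phi$ of moderate growth. The Burkholder–Davis–Gundy inequality [6] for $x\mapsto\Phi(x^2)$ gives (c). ∎

### 4.2. A renewal equation for the missing information

Fix jointly measurable versions of all conditional laws, and write
$$A(Y(t),t)=\mathbb E[\Delta(t)\mid Y(t)],\qquad B(t)=\Delta(t)-A(Y(t),t).$$
For one ancestor, put $V(t)=e^{-\lambda t}\operatorname{Cov}B(t)$. It is bounded by Lemma 4.2(c). All such functions are zero at negative times.

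A *founder* is the root of a block. The descendants of a founder $x$ form a copy of the one-ancestor process, with associated quantities $\Delta_x,Y_x,B_x,N_x$. We use two sets of founders:

- $\mathcal L_1$ consists of those whose preceding founder, on the ancestral line, is one of the $r$ ancestors.
- $\mathcal L(t)$ consists of those born after $t/2$ whose preceding founder was born by $t/2$.

Let $\mathcal L$ be either set. Given the lives of all vertices outside the subtrees rooted at $\mathcal L$, these subtrees are independent copies of the process. This is the strong branching property [22]. Let $\mathcal G$ be generated by those lives and by the observations $Y_x(t-\sigma_x)$ for $x\in\mathcal L$ with $\sigma_x\le t$.

By recursiveness, $Y(t)$ is $\mathcal G$-measurable. Since (4.2) is a sum over lives,
$$\Delta(t)-\mathbb E[\Delta(t)\mid\mathcal G]=B_{\mathcal L}(t):=\sum_{x\in\mathcal L}B_x(t-\sigma_x).$$
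Given $\mathcal G$, the summands are independent and centered. The difference $B(t)-B_{\mathcal L}(t)$ is $\mathcal G$-measurable, so orthogonality gives
$$e^{-\lambda t}\operatorname{Cov}\big(B(t)-B_{\mathcal L}(t)\big)=rV(t)-\mathbb E\sum_{x\in\mathcal L}e^{-\lambda\sigma_x}V(t-\sigma_x).\tag{4.3}$$

Put $\mu_\lambda(dt)=e^{-\lambda t}\mu(dt)$. Per ancestor, the birth times in $\mathcal L_1$, weighted by $e^{-\lambda\sigma_x}$, have intensity
$$F=\mu_\lambda\ \text{ if }p=0,\qquad F=p\sum_{k\ge1}q^{k-1}\mu_\lambda^{*k}\ \text{ if }p>0.$$
This is a probability measure. The density of $\mu_\lambda$ is at most $Ce^{-(\lambda-\beta)t}$. Hence $F$ has a density bounded by $Ce^{-\delta t}$ for some $\delta>0$. (If $p>0$, choose $\delta<\lambda-\beta$ with $q\hat\mu(\lambda-\delta)<1$.) By the renewal density theorem [9, Section XI.3], the density $u$ of $\sum_{k\ge1}F^{*k}$ is then bounded and converges to $1/m_F$, where $m_F$ is the mean of $F$.

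**Proposition 4.3 (Renewal equation).** *The matrix $H=V-F*V$ is nonnegative definite and integrable, and*
$$V(t)-H(t)\to V_\infty:=\frac1{m_F}\int_0^\infty H(s)\,ds.$$

*Proof.* Equation (4.3) for $\mathcal L_1$ reads
$$e^{-\lambda t}\operatorname{Cov}\big(B(t)-B_{\mathcal L_1}(t)\big)=rH(t),\tag{4.4}$$
so $H\ge0$. Solving the renewal equation gives $V=H+u*H$. Since $V$ is bounded, Fatou's lemma shows that $\int\operatorname{tr}H<\infty$. Dominated convergence gives $u*H\to V_\infty$. ∎

The missing information per vertex will be $J:=V_\infty/c$.

### 4.3. A conditional central limit theorem

Say that $\epsilon(t)\to0$ *on average* if $\int_T^{T+1}|\epsilon(t)|\,dt\to0$ as $T\to\infty$. Thus $H$ and $V-V_\infty$ tend to zero on average. Let $d_{\rm BL}$ be the bounded Lipschitz distance between laws.

**Proposition 4.4 (Fixed times).** *On average,*
$$\mathbb E\,d_{\rm BL}\Big(\operatorname{Law}\big(B(t)/\sqrt{N(t)}\mid Y(t)\big),\,N(0,J)\Big)\to0.$$

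*Proof.* Take $\mathcal L=\mathcal L(t)$ and put $R_t=\sum_{x\in\mathcal L}e^{-\lambda\sigma_x}$. Summing over generations of founders gives
$$\mathbb E\sum_{x\in\mathcal L}e^{-\lambda\sigma_x}\psi(\sigma_x)=r\,\mathbb E\psi(t/2+O),\tag{4.5}$$
where $O$ is the overshoot at level $t/2$ of a renewal process with step law $F$. In particular $\mathbb ER_t=r$. Since $u$ is bounded, the density of $O$ at $s$ is at most $Ce^{-\delta s}$, uniformly in $t$.

We first prove a law of large numbers. Let $X(s)$ be uniformly integrable functionals of the one-ancestor process, with $\mathbb EX(s)-\ell\to0$ on average. Then
$$\sum_{x\in\mathcal L}e^{-\lambda\sigma_x}X_x(t-\sigma_x)-\ell R_t\to0\quad\text{in }L^1.\tag{4.6}$$
Indeed, if $X$ is replaced by its mean, this follows from (4.5) and the bound on the overshoot. For the centered sum, truncate $X$ at level $K$. The truncated part has variance at most $CK^2e^{-\lambda t/2}$. The rest has $L^1$ norm at most $2r\sup_s\mathbb E[|X(s)|;|X(s)|>K]$, which is small for large $K$.

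Applied to $X(s)=e^{-\lambda s}\operatorname{Cov}(\Delta(s)\mid Y(s))$, (4.6) gives
$$e^{-\lambda t}\operatorname{Cov}(B_{\mathcal L}(t)\mid\mathcal G)-V_\infty R_t\to0.$$
Now apply it to $X(s)=e^{-\lambda s}N(s)$, with $\ell=c$. The sum in (4.6) is then at most $e^{-\lambda t}N(t)$, and both have means tending to $rc$. Hence $e^{-\lambda t}N(t)-cR_t\to0$ in $L^1$. As $W>0$, we conclude that $\operatorname{Cov}(B_{\mathcal L}(t)\mid\mathcal G)/N(t)\to J$ in probability.

For the Lindeberg condition, put $X(s)=e^{-\lambda s}|B(s)|^2$. This family is uniformly integrable by Lemma 4.2(c) and Jensen's inequality. Since $\sigma_x>t/2$ on $\mathcal L$,
$$e^{-\lambda t}\,\mathbb E\sum_{x\in\mathcal L}|B_x|^2\,\mathbf 1\{|B_x|^2>\varepsilon e^{\lambda t}\}\le r\sup_s\mathbb E\big[X(s);X(s)>\varepsilon e^{\lambda t/2}\big]\to0.$$
The Lindeberg–Feller theorem, applied conditionally, shows that the law of $B_{\mathcal L}(t)/\sqrt{N(t)}$ given $\mathcal G$ converges to $N(0,J)$ in probability. By convexity of $d_{\rm BL}$, the same holds given $Y(t)$.

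Finally, (4.3), (4.5) and Proposition 4.3 give
$$e^{-\lambda t}\,\mathbb E|B(t)-B_{\mathcal L}(t)|^2=r\operatorname{tr}H(t)+o(1),$$
which tends to zero on average. ∎

### 4.4. Removing the clock

The discrete observation has a fixed size and does not include the time. We deal with these two differences in turn.

**Proposition 4.5 (Fixed sizes).** *There are functions $Z_n$ of $Y_n$ and a set $\mathcal N$ of density one along which*
$$\mathbb E\,d_{\rm BL}\Big(\operatorname{Law}\big(\Delta_n/\sqrt n-Z_n\mid Y_n\big),\,N(0,J)\Big)\to0.$$

*Proof.* For a nonnegative functional $\Xi(t)$ of $t$ and the path on $[0,t)$, the compensation formula gives
$$\mathbb E\,\Xi(\tau_{n+1})=\int_0^\infty\mathbb E\big[\Xi(t)S(t)\mathbf 1\{N(t)=n\}\big]\,dt.\tag{4.7}$$
So the law of the path given $(Y_n,\tau_{n+1})=(y,t)$ is its fixed-time law given $Y(t)=y$, reweighted by $S(t)/\mathbb E[S(t)\mid Y(t)]$. This weight tends to one in $L^1$, because $S(t)/N(t)\to\lambda$ and $1\le S(t)/N(t)\le C$.

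Let $\Xi(t)$ be the distance $d_{\rm BL}$ from $N(0,J)$ of the reweighted conditional law of $B(t)/\sqrt{N(t)}$, plus
$$\min\big(1,\,|B(t)-B_{\mathcal L_1}(t)|/\sqrt{N(t)}\big).$$
Here all states are taken just before $t$. By Proposition 4.4 and (4.4), $\mathbb E\,\Xi(t)\to0$ on average. For fixed $K$, (4.7) yields
$$\sum_{i=n}^{2n}\mathbb E\big[\Xi(\tau_{i+1});\,|\tau_{i+1}-\lambda^{-1}\log n|\le K\big]\le Cn\int_{|t-\lambda^{-1}\log n|\le K}\mathbb E\,\Xi(t)\,dt=o(n).$$
Now $\Xi$ is bounded and $\tau_n-\lambda^{-1}\log n$ is tight. Thus $\mathbb E\,\Xi(\tau_{n+1})$ tends to zero in the Cesàro sense, and therefore along a set $\mathcal N$ of density one. With Lemma 4.2(b), this proves the assertion with $A(Y_n,\tau_{n+1})/\sqrt n$ in place of $Z_n$.

It remains to replace $\tau_{n+1}$ by a deterministic time. Let $\eta$ be the time of the first birth. Let $\mathcal F^+$ be generated by the discrete process, including the marks, and by all later holding times. Both $Y_n$ and $\tau'_n=\tau_{n+1}-\eta$ are $\mathcal F^+$-measurable. Along $\mathcal N$,
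$$A(Y_n,\tau'_n+\eta)=\Delta(\tau_{n+1}-)-B_{\mathcal L_1}(\tau_{n+1}-)+o_P(\sqrt n).$$
The ages of the founders in $\mathcal L_1$ do not depend on $\eta$, and the initial wait contributes $O(\eta)$ to (4.2). The right side is therefore $A_n^++o_P(\sqrt n)$ for an $\mathcal F^+$-measurable $A_n^+$.

Given $\mathcal F^+$, the variable $\eta$ is exponential with rate in $[1,C]$. On the event $\{|\tau'_n-\lambda^{-1}\log n|\le K\}$, the conditional density of $\tau'_n+\eta$ is thus bounded below on the interval $\lambda^{-1}\log n+[K,K+1]$, by a positive constant depending only on $K$. Integrating over this interval, and then letting $K\to\infty$, we obtain
$$\inf_t\ \mathbb E\min\big(1,\,|A(Y_n,t)-A_n^+|/\sqrt n\big)\to0\qquad(n\in\mathcal N).$$
Choose $t_n$ nearly attaining the infimum, and put $Z_n=A(Y_n,t_n)/\sqrt n$. ∎

## 5. Proofs of the main results

### 5.1. Proof of local asymptotic normality

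Put $I_{\mathsf y}=I_{\rm hist}-J$. Along $\mathcal N$, Proposition 4.5 gives
$$\mathbb Ee^{is\cdot\Delta_n/\sqrt n}=e^{-s^{\mathsf T}Js/2}\,\mathbb Ee^{is\cdot Z_n}+o(1).$$
By Lemma 4.2(a), it follows that $I_{\mathsf y}\ge0$ and $Z_n\Rightarrow N(0,I_{\mathsf y})$.

The likelihood ratio of $Y_n$ is $\Lambda_n=\mathbb E[\Lambda_n^*\mid Y_n]$. The function
$$x\mapsto\min\big(K,\exp(h\cdot(Z_n+x)-\tfrac12h^{\mathsf T}I_{\rm hist}h)\big)$$
is bounded and Lipschitz, uniformly in $Z_n$. So $\mathbb E[\min(K,\Lambda_n^*)\mid Y_n]$ differs by $o_P(1)$ from its integral against $N(0,J)$. Let $K\to\infty$, using uniform integrability of $\Lambda_n^*$ and tightness of $Z_n$. The Gaussian integral gives (2.1) along $\mathcal N$.

Now suppose that $\mathsf y$ is autonomous. For arbitrary large $n$, choose $n^-\le n\le n^+$ with $n^\pm\in\mathcal N$ and $n^\pm/n\to1$. Use the alternative $\theta_0+h_n/\sqrt n$ at all three sizes. For two of these sizes $i\le i'$, autonomy gives $\mathbb E[\Lambda_i^*\mid Y_{i'}]=\mathbb E[\Lambda_i\mid Y_{i'}]$. Hence, by Lemma 4.2(a),
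$$\big\|\Lambda_{i'}-\mathbb E[\Lambda_i\mid Y_{i'}]\big\|_1\le\|\Lambda^*_{i'}-\Lambda^*_i\|_1\to0.\tag{5.1}$$
By Jensen's inequality,
$$\mathbb E\sqrt{\Lambda_{n^-}}\le\mathbb E\sqrt{\Lambda_n}+o(1)\le\mathbb E\sqrt{\Lambda_{n^+}}+o(1).$$
Both ends converge to $\exp(-h^{\mathsf T}I_{\mathsf y}h/8)$. With $X=\Lambda_{n^-}$ and $X'=\mathbb E[X\mid Y_n]$, it follows that
$$\mathbb E\frac{(\sqrt X-\sqrt{X'})^2}{\sqrt{X'}}=2\big(\mathbb E\sqrt{X'}-\mathbb E\sqrt X\big)\to0.$$
Together with (5.1), this gives $\Lambda_n-\Lambda_{n^-}\to0$ in probability. So (2.1) holds at size $n$ with $Z_{n^-}$ in place of $Z_n$. Taking $h$ to be each coordinate vector shows that $Z_{n^-}$ is within $o_P(1)$ of a function of $Y_n$. This proves Theorem 2.1. ∎

### 5.2. Proof of the criterion for information loss

Since $0\le H\le V=H+u*H$, we have $h^{\mathsf T}Jh=0$ if and only if $h^{\mathsf T}V(t)h=0$ for almost every $t$. This says that $h\cdot\Delta(t)$ is a function of the snapshot.

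The sum of jumps in (4.2) is always such a function. Put $\psi=f\,h\cdot\bar g$ and $\Gamma=\sum_v\psi(D_v)$. If no possible step changes $\Gamma$, then $\int_0^t\Gamma\,ds$ is deterministic. If some step changes $\Gamma$, condition on $N(t)$ and on a discrete history containing that step. The jump times have a joint density, and the integral is a nonconstant affine function of them. Then $h^{\mathsf T}V(t)h>0$ for every $t>0$.

Blue steps preserve $\Gamma$ exactly when $\psi(k+1)-\psi(k)+\psi(1)=0$ for all $k$, that is, when $\psi(k)=\psi(1)(2-k)$. Red steps require $\psi(1)=0$. Now $\psi=\dot f-\kappa f$ with $\kappa=\mathbb E_\nu(h\cdot g)$, and $\psi(1)=-\kappa$. The condition becomes $\dot f(k)=\kappa(f(k)+k-2)$, with $\kappa=0$ if $p>0$.

Conversely, suppose $p=0$ and $\dot f(k)=\kappa'(f(k)+k-2)$. Then $\kappa=\kappa'$ by (4.1), because $\sum_v(D_v-2)$ is constant. If $\dot f\equiv0$, then $\psi\equiv0$. This proves Theorem 2.3. ∎

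### 5.3. Estimating equations from stems

From now on (B) also holds. To control the likelihood far from $\theta_0$ we need observable statistics that have fluctuations $O(\sqrt n)$ and that identify $\theta$.

Say that $v$ has a *$j$-stem* if its $j$ nearest ancestors in $G_n$ exist, differ from $v_0$ and have degree two. When $r=2$, ancestors are taken within each of the two rooted trees. Let $L_v$ be the number of children of $v$ that are leaves. Define
$$\ell_\theta(1)=0,\qquad\ell_\theta(k+1)=1+\Big(1-\frac1{f_\theta(k)}\Big)\ell_\theta(k),$$
and
$$\Phi_v(\theta)=L_v-\ell_\theta(D_v),\qquad M_n^j(\theta)=\sum_{v\text{ with a }j\text{-stem}}\Phi_v(\theta).$$
By induction, $1\le\ell_\theta(k)\le f_\theta(k)$ for $k\ge2$. Differentiation gives
$$\nabla\ell_\theta(k+1)=\Big(1-\frac1{f_\theta(k)}\Big)\nabla\ell_\theta(k)+\frac{\ell_\theta(k)}{f_\theta(k)}\nabla\log f_\theta(k).\tag{5.2}$$
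Hence $|\nabla\ell_\theta(k)|\le C_\varepsilon k^{1+\varepsilon}$.

Fix an integer $m>\max(2d,2)$.

**Lemma 5.1 (Moments).** *There is $j_0\ge1$ such that, for each $j\ge j_0$ and uniformly in $\theta$ and $n$,*
$$\mathbb E_\theta\sum_{v\text{ with a }j\text{-stem}}D_v^m\le n,\qquad\mathbb E_\theta|M^j_n(\theta)|^m\le C_jn^{m/2}.$$
*The score of the history at $\theta$ satisfies $\mathbb E_\theta|\Delta_n(\theta)|^m\le Cn^{m/2}$.*

*Proof.* In this proof all quantities refer to $\theta$. An existing vertex can never acquire a stem. It loses its $j$-stem in the next step with probability $qjf(2)/S_n$. So the sum $Q_n$ in the first assertion has drift at most
$$1+\frac q{S_n}\sum_{v\text{ with a }j\text{-stem}}\Big[f(D_v)\big((D_v+1)^m-D_v^m\big)-jf(2)D_v^m\Big].$$
Since $f(k)\le Ck$ and $f(2)\ge1$, this is at most one for large $j$. The first bound follows.

A new vertex has $\Phi_v=0$. Attaching to $v$ increases $\Phi_v$ by $\ell(D_v)/f(D_v)\le1$, and attaching to a leaf child of $v$ decreases it by one. Thus $\Phi_v$ has drift $-q\Phi_v/S_n$. Including the loss of stems, and writing $\mathcal F_n$ for the history, we get
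$$\mathbb E_\theta[M^j_{n+1}-M^j_n\mid\mathcal F_n]=-\frac{q(1+jf(2))}{S_n}M_n^j.\tag{5.3}$$
One step destroys at most $j$ stems and changes at most two other terms, each by at most one. Since $|\Phi_v|\le CD_v$,
$$\mathbb E_\theta|M^j_{n+1}-M^j_n|^m\le C_j(1+\mathbb E_\theta Q_n/n)\le 2C_j.$$
Now use
$$|x+y|^m\le|x|^m+m|x|^{m-2}xy+C(|x|^{m-2}y^2+|y|^m).\tag{5.4}$$
By (5.3) the term linear in $y$ has nonpositive mean. By Hölder's inequality, $a_n=\mathbb E_\theta|M_n^j|^m$ satisfies $a_{n+1}\le a_n+C(a_n^{1-2/m}+1)$. This gives the second bound.

For the score, put $U_n=\sum_{v\ne v_0}D_v^{1+\varepsilon}$. Burkholder's inequality and $|g(k)|^m\le Ck^\varepsilon$ give
$$\mathbb E_\theta|\Delta_n(\theta)|^m\le Cn^{m/2-1}\,\mathbb E_\theta U_n.$$
By (B), for any $\delta>0$ the drift of $U_n$ is at most $C_\delta+(1+\varepsilon)q(b+\delta)U_n/S_n$. Outside an event of exponentially small probability there are at least $(q-\delta)n$ blue steps, and then $S_n\ge n(1+bq-b\delta)$. The increments of $U_n$ are always $O(n^\varepsilon)$, and $b_\theta$ is bounded. For small $\varepsilon$ and $\delta$ we therefore have
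$$\mathbb E_\theta U_{n+1}\le\Big(1+\frac{1-\delta}n\Big)\mathbb E_\theta U_n+C.$$
Hence $\mathbb E_\theta U_n\le Cn$. ∎

If $p_\theta>0$, we also use $M_n^*(\theta)=D_{v_0}-np_\theta$. It is a centered binomial variable up to $O(1)$, so it obeys the same moment bound. Below, $|\cdot|$ is the maximum norm.

**Lemma 5.2 (Tests).** *There are events $\mathcal E_n(K)$, determined by the snapshot, such that*
$$\lim_{K\to\infty}\liminf_n\mathbb P(\mathcal E_n(K))=1,\qquad\mathbb P_{\theta_0+h/\sqrt n}(\mathcal E_n(K))\le C|h|^{-m}\quad\text{for }|h|\ge K.$$
*The constant $C$ does not depend on $n$, $h$ or $K$.*

*Proof.* Let $N_k^j(n)$ count the nonsuperstars of degree $k$ with a $j$-stem. Its increments are bounded. Its drift is $\alpha_n-q(f(k)+jf(2))N^j_k/S_n$, where
$$\alpha_n=\begin{cases}qf(k-1)N^j_{k-1}/S_n,&k\ge2,\\ qN_1^{j-1}/S_n,&k=1,\ j\ge1,\\1,&k=1,\ j=0.\end{cases}$$
The martingale part is $o(n)$ a.s., and $S_n/n\to\lambda$. Solving these linear recursions by induction on $j$ and $k$ gives $N_k^j(n)/n\to\pi_k^j>0$ a.s., with
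$$\frac{\pi^j_k}{\pi^j_{k-1}}=\frac{f(k-1)}{\lambda/q+f(k)+jf(2)}\qquad(k\ge2).\tag{5.5}$$
For $j\ge j_0$, Lemma 5.1 controls the tails. Thus $\sum_kk^2\pi_k^j<\infty$ and
$$\sum_kk^2\,|N_k^j(n)/n-\pi^j_k|\to0\quad\text{in probability}.\tag{5.6}$$

The ratios (5.5) decrease to zero as $j\to\infty$. By dominated convergence, $\sum_{k>k_0}k^2\pi^j_k/\pi^j_{k_0}\to0$ for every $k_0$. Consequently, if $x(k)=O(k^2)$ is not identically zero, then
$$\sum_k\pi^j_kx(k)\ne0\quad\text{for all large }j,\tag{5.7}$$
because the first nonzero term dominates.

Define the $C^1$ functions
$$\Psi^j(\theta)=\sum_k\pi_k^j\big(\ell_{\theta_0}(k)-\ell_\theta(k)\big)\quad(j\ge j_0),\qquad\Psi^*(\theta)=p_{\theta_0}-p_\theta.$$
The sequence $\ell_\theta$ determines $f_\theta$. By (5.2), $h\cdot\nabla\ell\equiv0$ forces $h\cdot\nabla f\equiv0$. So (B) and (5.7) show that at each $\theta\ne\theta_0$ one of these functions is nonzero. They also show that in each direction one of them has a nonzero derivative at $\theta_0$. By compactness, finitely many of them form a vector $\Psi$ with $|\Psi(\theta)|\ge3c_0|\theta-\theta_0|$ on $\Theta$, for some $c_0>0$.

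Let $M_n(\theta)$ be the corresponding vector of statistics. By (5.6) and the bound on $\nabla\ell_\theta$, uniformly in $\theta$,
$$M_n(\theta)=M_n(\theta_0)+n\Psi(\theta)+o_P(n)\,|\theta-\theta_0|.\tag{5.8}$$
Let $\mathcal E_n(K)$ be the event that $|M_n(\theta)|\ge c_0n|\theta-\theta_0|$ whenever $\sqrt n|\theta-\theta_0|\ge K$. The first assertion follows from (5.8) and $M_n(\theta_0)=O_P(\sqrt n)$. The second follows from Markov's inequality and Lemma 5.1. ∎

### 5.4. Proof of efficiency

Write $\theta=\theta_0+h/\sqrt n$ and $\Lambda_n(h)=P_\theta(Y_n)/P_{\theta_0}(Y_n)$. If $h^{\mathsf T}I_{\rm snap}h=0$, then (2.1) shows that the laws of $Y_n$ under $\theta$ and $\theta_0$ merge in total variation. For large $|h|$ this contradicts Lemma 5.2. So $I_{\rm snap}$ is positive definite.

Put $\varphi_y(h)=P_\theta(y)^{1/m}$. Since $\nabla\log P_\theta(y)=\mathbb E_\theta[\Delta_n(\theta)\mid Y_n=y]$, Lemma 5.1 and Jensen's inequality give
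$$\sum_y|\nabla\varphi_y(h)|^m\le C.\tag{5.9}$$
Let $Q$ be a unit cube of admissible $h$, at distance $\rho\ge K\ge1$ from the origin. Morrey's inequality on subcubes of side $1/\lceil\rho\rceil$ yields
$$\sup_Q\varphi_y^m\le C\rho^d\int_Q\varphi_y^m+C\rho^{d-m}\int_Q|\nabla\varphi_y|^m.$$
Sum over $y\in\mathcal E_n(K)$ and use Lemma 5.2 and (5.9). This gives $\mathbb E[\sup_Q\Lambda_n;\mathcal E_n(K)]\le C\rho^{d-m}$. For large $n$, the admissible part of $\{|h|\ge K\}$ is covered by such cubes with bounded overlap. Hence
$$\mathbb E\Big[\sup_{|h|\ge K}\Lambda_n(h)+\int_{|h|\ge K}\Lambda_n(h)\,dh;\ \mathcal E_n(K)\Big]\le CK^{2d-m}.\tag{5.10}$$
As $\Lambda_n(0)=1$ and $m>2d$, the sequence $\sqrt n(\hat\theta_n-\theta_0)$ is tight.

By (5.9) and Morrey's inequality, the Hölder norms of order $1-d/m$ of $\Lambda_n^{1/m}$ on any fixed cube are bounded in probability. Thus (2.1) holds uniformly for $h$ in compact sets. Its quadratic part is strictly concave, with maximum $\frac12Z_n^{\mathsf T}I_{\rm snap}^{-1}Z_n$ at $I_{\rm snap}^{-1}Z_n$. This gives the expansion of $\hat\theta_n$ and the $\chi^2$ limit.

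Finally, locally uniform convergence and (5.10) imply
$$\int\big|\Lambda_n(h)-\exp(h\cdot Z_n-\tfrac12h^{\mathsf T}I_{\rm snap}h)\big|\,dh\to0\quad\text{in probability},$$
where $\Lambda_n=0$ outside the admissible set. Multiplying by the prior density and normalizing gives the assertion about the posterior. This proves Theorem 2.2. ∎

### 5.5. Extension to an unknown root

Take $r=2$ and $p_\theta\equiv0$. Everything above applies to the tree with its directed initial edge $e_*=(v_1,v_2)$ distinguished, and $J$ does not depend on $r$. We show that $e_*$ can be forgotten.

**Likelihood ratios.** Give the vertices i.i.d. uniform names in $[0,1]$, and let $\hat G_n$ be the tree on the unordered set of names. It has the same likelihood ratios as the unrooted, unlabeled tree. Put $\mathcal H_n=\sigma(\hat G_i:i\ge n)$, and let $\Pi_n$ be the conditional law of $e_*$, as a pair of names, given $\mathcal H_n$. Since the dynamics depend only on degrees, $\Pi_n$ is also its law given $\hat G_n$.

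By Lemma 4.1, the proportion of vertices descended from $x$ converges to $e^{-\lambda\sigma_x}W_x/W$, where $W_x>0$ has mean one and is independent of $\sigma_x$. Since $\mathbb EN(t)\le Ce^{\lambda t}$,
$$\mathbb E\,\#\{x:e^{-\lambda\sigma_x}W_x>\delta\}\le C/\delta.$$
So every edge has a positive limiting proportion on its smaller side, and only finitely many of these proportions exceed any given $\delta>0$.

List the directed edges as $e_1,e_2,\dots$ in decreasing order of this proportion, breaking ties by names. The list is measurable with respect to $\mathcal H_\infty=\bigcap_n\mathcal H_n$. By reverse martingale convergence, $\Pi_n(e_i)\to\mathbb P(e_*=e_i\mid\mathcal H_\infty)$. The limits sum to one, so $\Pi_n$ converges a.s. in total variation.

Let $i_n=\lfloor n^{1/4}\rfloor$. If $X$ is $\mathcal H_{i_n}$-measurable with $|X|\le K$, and $|\varphi|\le1$, then
$$\big|\mathbb E\big[(X-\mathbb E[X\mid\hat G_n])\,\varphi(\hat G_n,e_*)\big]\big|\le K\,\mathbb E\|\Pi_{i_n}-\Pi_n\|_1\to0.\tag{5.11}$$
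The first $i_n$ steps contribute $o(1)$ to $\log\Lambda_n^*$, and the remaining factor of $\Lambda_n^*$ is $\mathcal H_{i_n}$-measurable. Apply (5.11) to this factor truncated at $K$, take the supremum over $\varphi$, and use uniform integrability. We obtain
$$\big\|\mathbb E[\Lambda_n^*\mid\hat G_n,e_*]-\mathbb E[\Lambda_n^*\mid\hat G_n]\big\|_1\to0.$$
This proves (2.1) for the unrooted tree. As in Section 5.1, $Z_n$ may be taken to be a function of that tree.

**Tests.** Section 5.4 now applies once Lemma 5.2 holds with events that do not involve the root. Redefine $\mathcal E_n(K)$ by requiring its inequality for *every* choice of root edge. The event shrinks, so the bound under alternatives persists. It suffices to show that, under $\theta_0$, rerooting changes $M_n^j(\theta)$ by at most
$$o_P(\sqrt n)+o_P(n)\,|\theta-\theta_0|,\tag{5.12}$$
uniformly in $\theta$ and in the new root. For some $\delta>0$, the following hold with probability tending to one.

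1. The diameter is $O(\log n)$. Indeed, generation $k$ is reached by time $t$ with probability at most $2e^{2\lambda t}\hat\mu(2\lambda)^k$, and $\hat\mu(2\lambda)<1$.
2. All degrees are at most $n^{1-\delta}$, because $\sum_vD_v^{1+\varepsilon_0}=O(n)$ a.s. by Lemma 4.1.
3. All $|\Phi_v(\theta_0)|$ are at most $n^{1/2-\delta/4}$. Indeed, $(D_v,L_v)$ has changed at most $2D_v$ times. At its successive changes it is a Markov chain along which $\Phi_v$ has increments bounded by one and drift toward zero. By (5.4), the $m'$th moment of $\Phi_v$ after $i$ changes is $O(i^{m'/2})$ for every $m'\ge2$. Take $m'$ large and use a union bound over $v$ and $i\le2n^{1-\delta}$.

Consider the shortest path containing the old and new root edges. A vertex off this path keeps its parent and children. Its stem status can change only if it is linked to an end of the path through at most $j$ vertices of degree two, and there are at most $2j$ such vertices. On the path, each $L_v$ changes by at most two. So $O(\log n)$ terms of $M^j_n(\theta)$ change, each by at most
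$$C\big(1+|\Phi_v(\theta_0)|+D_v^{1+\varepsilon}|\theta-\theta_0|\big).$$
For small $\varepsilon$ this gives (5.12), and Theorem 2.4 follows. ∎

## References

1. Banerjee, S. and Bhamidi, S. (2022). Root finding algorithms and persistence of Jordan centrality in growing random trees. *Ann. Appl. Probab.* **32**.
2. Bhamidi, S., Steele, J. M. and Zaman, T. (2015). Twitter event networks and the Superstar model. *Ann. Appl. Probab.* **25** 2462–2502.
3. Bickel, P. J. and Ritov, Y. (1996). Inference in hidden Markov models I: Local asymptotic normality in the stationary case. *Bernoulli* **2**.
4. Bloem-Reddy, B. and Orbanz, P. (2018). Random-walk models of network formation and sequential Monte Carlo methods for graphs. *J. R. Stat. Soc. B* **80**.
5. Bubeck, S., Devroye, L. and Lugosi, G. (2017). Finding Adam in random growing trees. *Random Structures Algorithms* **50**.
6. Burkholder, D. L., Davis, B. J. and Gundy, R. F. (1972). Integral inequalities for convex functions of operators on martingales. *Proc. Sixth Berkeley Symp.* **2**.
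7. Cantwell, G. T., St-Onge, G. and Young, J.-G. (2021). Inference, model selection, and the combinatorics of growing trees. *Phys. Rev. Lett.* **126**.
8. Crane, H. and Xu, M. (2021). Inference on the history of a randomly growing tree. *J. R. Stat. Soc. B* **83**.
9. Feller, W. (1971). *An Introduction to Probability Theory and Its Applications* **II**, 2nd ed. Wiley.
10. Gao, F. and van der Vaart, A. (2017). On the asymptotic normality of estimating the affine preferential attachment network models with random initial degrees. *Stochastic Process. Appl.* **127**.
11. Gao, F. and van der Vaart, A. (2021). Statistical inference in parametric preferential attachment trees. arXiv:2111.00832.
12. Gao, F., van der Vaart, A., Castro, R. and van der Hofstad, R. (2017). Consistent estimation in general sublinear preferential attachment trees. *Electron. J. Stat.* **11**.
13. Ibragimov, I. A. and Has'minskii, R. Z. (1981). *Statistical Estimation: Asymptotic Theory*. Springer.
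14. Iksanov, A., Kolesko, K. and Meiners, M. (2024). Asymptotic fluctuations in supercritical Crump–Mode–Jagers processes. *Ann. Probab.* **52**.
15. Le Cam, L. and Yang, G. L. (1988). On the preservation of local asymptotic normality under information loss. *Ann. Statist.* **16**.
16. Liang, Q., van der Hofstad, R. and Litvak, N. (2026). Likelihood-based anomaly detection in preferential attachment networks. arXiv:2608.05182.
17. Louis, T. A. (1982). Finding the observed information matrix when using the EM algorithm. *J. R. Stat. Soc. B* **44**.
18. Nerman, O. (1981). On the convergence of supercritical general (C-M-J) branching processes. *Z. Wahrsch. Verw. Gebiete* **57**.
19. Rudas, A., Tóth, B. and Valkó, B. (2007). Random trees and general branching processes. *Random Structures Algorithms* **31**.
20. Wan, P., Wang, T., Davis, R. A. and Resnick, S. I. (2017). Fitting the linear preferential attachment model. *Electron. J. Stat.* **11**.
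21. Wiuf, C., Brameier, M., Hagberg, O. and Stumpf, M. P. H. (2006). A likelihood approach to analysis of network data. *Proc. Natl. Acad. Sci. USA* **103**.
22. Jagers, P. (1989). General branching processes as Markov fields. *Stochastic Process. Appl.* **32**.
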